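# When Can the Baseline Hazard Be Eliminated? Partial Likelihood and Stratification beyond Proportional Hazards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox's partial likelihood removes the baseline hazard exactly, in samples of any size and under any independent censoring. No counterpart is known for the proportional odds model or for the short-term and long-term hazard ratio model of Yang and Prentice (2005). We determine when the baseline can be eliminated in a general analytic transformation model. The unbiased estimating functions depend on the model only through the linear relations among its hazard functions. The two models above generically have no such relations, and hence no informative partial, conditional or marginal likelihood. In studies with many strata of bounded size, the linear relations can be estimated at the parametric rate, while nearby parameter values with the same relations cannot be distinguished by any procedure. For two treatment arms, this rules out consistent estimation of every non-proportional model. The obstruction decays exponentially with the stratum size. For the Yang–Prentice model with $n$ subjects, strata of size of order $\log n$ are necessary for root-$n$ estimation and sufficient for efficient estimation.

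## 1. Introduction

The regression model of Cox (1972) takes the hazard of a failure time, given covariates $X$, to be $\lambda(t)e^{\beta^TX}$. Much of its usefulness comes from the partial likelihood (Cox, 1975), whose score has mean zero whatever the baseline $\lambda$, the censoring distributions and the sample size. One can therefore give every family, matched set or clinical center its own baseline and still estimate $\beta$ consistently (Holt and Prentice, 1974).

A motivating example is the family study of alcoholism analyzed by Diao, Zeng and Yang (2013), in which a genetic marker appeared to act only at later ages. To describe such effects, they used the model of Yang and Prentice (2005), which allows hazards to cross. They proved that nonparametric maximum likelihood is efficient when all subjects share one baseline. They also noted that no partial likelihood is available, and left the modeling of family effects to future work. It is natural to ask whether a partial likelihood could be found, and whether such a study could be stratified by family.

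These questions arise for all transformation models. The theory for a single baseline is well developed (Murphy, Rossini and van der Vaart, 1997; Dabrowska, 2007; Zeng and Lin, 2007). With many strata, one faces the problem of Neyman and Scott (1948), with an unknown function in each stratum. Rank methods can recover the direction of $\beta$ when a covariate is continuous (Abrevaya, 2000; Khan and Tamer, 2007), but they do not give the size of a treatment effect.

The closest characterization concerns binary responses with a scalar fixed effect. Chamberlain (2010) showed that, with two periods and bounded covariates, only the logistic link guarantees identification. With more periods, other links admit exact moment conditions (Davezies, D'Haultfœuille and Mugnier, 2023); see also Bonhomme (2012). We know of no corresponding characterization for censored failure times.

In this paper we give one that holds for every sample size. We show that an estimating function that is unbiased in the model remains unbiased for all hazards satisfying the same linear relations. We then obtain a necessary and sufficient condition for locally consistent estimation with bounded strata. When the relations do not separate the parameters, we prove a lower bound that decays exponentially in the stratum size. Finally, we construct an estimator that is efficient once the strata have logarithmic size.

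Section 2 introduces the models and the estimator. Section 3 states the results, and Section 4 applies them to specific models. Section 5 discusses their scope. All proofs of theorems are in the Appendix.

## 2. Models and Inference

Consider $K$ independent strata of $m$ subjects each, and let $n=Km$. An unstratified study has $K=1$. For a subject with failure time $T$, censoring time $C\le\tau$ and covariates $X\in\mathcal X$, we observe $O=(Y,\Delta,X)$, where $Y=\min(T,C)$ and $\Delta=I(T\le C)$. In a stratum with baseline $\Lambda$, the hazard is
$$\lambda(t\mid X)=r_\theta\{X,\Lambda(t)\}\,\Lambda'(t),\tag{1}$$
where $r$ is known and $\theta\in\Theta$ is common to all strata. The Yang–Prentice model has $\theta=(\beta,\gamma)$ and
$$r_\theta(x,u)=\{e^{-\beta^Tx}e^{-u}+e^{-\gamma^Tx}(1-e^{-u})\}^{-1}.\tag{2}$$
The linear transformation model with cumulative hazard $G\{e^{\beta^Tx}\Lambda(t)\}$ has
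$$r_\beta(x,u)=e^{\beta^Tx}G'(e^{\beta^Tx}u).\tag{3}$$
The nuisance parameter $\eta$ consists of the baseline and the distributions of the censoring times and covariates. It may change freely between strata.

Suppose that $\mathcal X$ has $d$ elements, and write $r_\theta(u)=\{r_\theta(x,u)\}_{x\in\mathcal X}$. We call
$$L_\theta=\operatorname{span}\{r_\theta(u):0\le u\le B\}\subset\mathbb R^d$$
the *hazard span*, where $B$ bounds $\Lambda(\tau)$. Its orthogonal complement consists of the linear relations among the $d$ hazards. In the Cox model, $L_\theta$ is a line.

Each relation gives an estimating function. Take one subject with each covariate value. Let $Z(t)$ be the $x$th unit vector if the first of them to leave observation has covariate $x$ and fails before $t$, and let $Z(t)=0$ otherwise. With $y_x$ denoting the probability of being at risk,
$$EZ(t)=\int_0^t\Big(\prod_x y_x\Big)\,r_\theta(\Lambda)\,d\Lambda\in L_\theta.\tag{4}$$
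Thus $w^TZ(t)$ has mean zero for all $\eta$ when $w\perp L_\theta$. The main question is whether nonlinear relations among the hazards can also be used.

For larger strata we use a different construction, which permits continuous and time-dependent covariates. Let $N(t)=\Delta I(Y\le t)$, $z=\partial_\theta\log r$ and $q=\partial_u\log r$. Given a measure $Q$ on the observations, write $Q[f]=\int f\,dQ$ and put
$$s=Q[I(Y\ge t)r],\quad e(f)=Q[I(Y\ge t)rf]/s,\quad \bar f=f-e(f),\quad v(f_1,f_2)=e(\bar f_1\bar f_2).$$
Starting from zero, solve
$$\begin{aligned}
dA&=Q[(1/s+V\bar q)\,dN],\\
dV&=Q[\{1/s^2-2e(q)V/s-v(q,q)V^2\}\,dN],\\
dD&=-Q[\{e(z+qD)/s+Vv(q,z+qD)\}\,dN],\\
dU&=Q[(\bar z+\bar qD)\,dN].
\end{aligned}\tag{5}$$
On the right, $r,z,q$ are evaluated at $\{\theta,X(t),A(t-)\}$, and $V,D$ at $t-$. Let $U(\theta,Q)$ be the value of $U$ at $\tau$.

For an empirical measure, (5) is a single pass through the failure times. It has the form of a Kalman filter for the baseline, with estimate $A$, variance $V$ and sensitivity $D$ to $\theta$. In the Cox model $q=0$, and $U$ is the partial likelihood score.

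To remove the bias, take $m$ even and split each stratum into halves with empirical measures $Q_1,Q_2$. With $\ell=\lceil\log_2n\rceil$, form
$$\sum_{j=0}^{\ell}\frac1{j!}\operatorname*{ave}_{i_1,\dots,i_j}
U^{(j)}(\theta,Q_1)[\delta_{O_{i_1}}-Q_1,\dots,\delta_{O_{i_j}}-Q_1].\tag{6}$$
Here $\delta$ denotes a point mass, $U^{(j)}$ is the $j$th derivative in $Q$, and the average is over distinct subjects of the second half. For stratum $k$, let $\widehat U_k(\theta)$ be the mean of (6) and its version with the halves exchanged. We define $\widehat\theta$ as the zero of $\sum_k\widehat U_k$ nearest to a preliminary estimator $\widetilde\theta$, and as $\widetilde\theta$ if this is undefined.

The correction (6) is a known device, descended from Robins et al. (2008). This cross-fitted form, with logarithmic order, appears in Chang and Kuchibhotla (2026). Related corrections for finite-dimensional incidental parameters are studied by Bonhomme et al. (2026).

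## 3. Exact and Asymptotic Properties

Fix $0<B_0\le B$ and $0<\alpha<1$. We use the following conditions.

**(C1)** The sets $\Theta$ and $\mathcal X$ are compact. The function $r$ is positive and real analytic on an open set containing $\Theta\times\mathcal X\times[0,B]$.

**(C2)** Each baseline is nondecreasing and absolutely continuous, with $\Lambda(0)=0$ and $B_0\le\Lambda(\tau)\le B$.

**(C3)** Subjects are independent, and $C$ is independent of $T$ given $X$. The conditional law of $C$ is absolutely continuous on $[0,\tau)$, and $P(C=\tau\mid X)\ge\alpha$.

**(C4)** Covariates are time-invariant and $\mathcal X$ has $d$ elements. The design is of one of two types.

- In a *fixed design*, the covariates are given and each subject has its own censoring law.
- In a *random design*, subjects are identically distributed within each stratum, and $P(X=x,C=\tau)\ge\alpha$ for every $x$, where $d\alpha<1$.

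"All $\eta$" means all nuisance parameters allowed by these conditions. Let $\mathcal U_\theta$ be the set of bounded measurable functions $\varphi$ of the data of one stratum such that $E_{\theta,\eta}\varphi=0$ for all $\eta$.

**Theorem 1.** *Assume (C1)–(C4), with a fixed design of any size in which every element of $\mathcal X$ occurs. Then*
$$\mathcal U_{\theta_0}\subset\mathcal U_\theta\quad\text{if and only if}\quad L_\theta\subset L_{\theta_0}.$$
*Moreover, every $\varphi\in\mathcal U_{\theta_0}$ has mean zero whenever the vector of hazards is an integrable function of time with values in $L_{\theta_0}$, whether or not (1) holds.*

**Corollary 1.** *In this setting, suppose that under $\theta_0$ the conditional probability of an event $\mathcal E$ given a $\sigma$-field $\mathcal G$ has a version $p$ that is free of $\eta$. Then $p$ is also a version under every $(\theta,\eta)$ with $L_\theta\subset L_{\theta_0}$.*

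To see this, apply Theorem 1 to $I_{\mathcal E'}(I_{\mathcal E}-p)$ for $\mathcal E'\in\mathcal G$.

*Remark 1.* Partial, conditional and marginal likelihoods are built from conditional laws that are free of $\eta$. If $L_{\theta_0}=\mathbb R^d$ for even one $\theta_0$, none of them can depend on $\theta$. Likewise, a test whose rejection probability under $\theta_0$ is constant in $\eta$ has power equal to its size.

*Remark 2.* The idea of the proof is that signed combinations of right-censoring laws can take all subjects out of observation and later bring them back. An unbiased function therefore stays unbiased when pieces of the hazard are deleted. Deleting all but a few short pieces leaves a multilinear identity, which extends to the span.

The next result covers all procedures, biased or not.

**Theorem 2.** *Assume (C1)–(C4) and fix $\theta_0$. There is a constant $a$, independent of $m$ and $K$, with the following property. If*
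$$L_\theta\subset L_{\theta_0}\quad\text{and}\quad0<\|\theta-\theta_0\|\le e^{-am},$$
*then every test $\psi$ based on $K$ strata satisfies*
$$\inf_{\eta_1,\dots,\eta_K}E_\theta\psi\le\sup_{\eta_1,\dots,\eta_K}E_{\theta_0}\psi.$$
*For fixed $m$ and $K\to\infty$, no estimator is consistent at both $\theta_0$ and $\theta$ for every nuisance sequence. If $\dim L_\theta$ is constant on $\Theta$, one value of $a$ serves for all $\theta_0$.*

The span itself can be estimated. Let $\Pi_\theta$ be the orthogonal projection onto $L_\theta$.

**Theorem 3.** *Assume (C1)–(C4) with a random design, and let $\dim L_\theta$ be constant on $\Theta$. There is an $m_0$ such that, for $m\ge m_0$, an estimator $\widehat\Pi$ satisfies*
$$\sup_{\theta,\eta_1,\dots,\eta_K}E\|\widehat\Pi-\Pi_\theta\|^2=O(1/K).$$

**Corollary 2.** *Under the conditions of Theorem 3, the following are equivalent.*

*(i) For some fixed $m$, there is an estimator that is consistent for all $\theta$ in a neighborhood of $\theta_0$ and all nuisance sequences.*

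*(ii) The map $\theta\mapsto L_\theta$ is one-to-one on a neighborhood of $\theta_0$.*

Indeed, $\Pi_\theta$ is continuous, so under (ii) one may minimize $\|\widehat\Pi-\Pi_\theta\|$ over a compact neighborhood. If (ii) fails, there are distinct parameters with equal spans arbitrarily near $\theta_0$, and Theorem 2 applies.

For growing strata, let $S_k^*$ be the efficient score for one subject of stratum $k$. Let $I_k$ be its covariance matrix and put $\bar I=K^{-1}\sum_kI_k$. We replace (C4) by the following condition.

**(C5)** Subjects are identically distributed within each stratum. Covariates are external, left-continuous processes in $\mathcal X$ with uniformly bounded variation. The smallest eigenvalue of $\bar I$ is bounded away from zero, and $\widetilde\theta-\theta_0\to0$ in probability.

**Theorem 4.** *Assume (C1)–(C3) and (C5). The nuisance parameters and the true value $\theta_0$ may vary with $n$, the latter within a compact subset of the interior of $\Theta$. There is a constant $a'$ such that, if $n\to\infty$ and $m\ge a'\log n$, then*
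$$\widehat\theta-\theta_0=\bar I^{-1}\frac1n\sum_{k,i}S_k^*(O_{ki})+o_P(n^{-1/2}).$$
*In particular, $\sqrt n\,\bar I^{1/2}(\widehat\theta-\theta_0)$ is asymptotically standard normal.*

*Remark 3.* The asymptotic covariance is the inverse of the total efficient information $m\sum_kI_k$. Thus $\widehat\theta$ is efficient even when the number of unknown baselines is exponential in the number of subjects available for each. No rate is required of $\widetilde\theta$.

## 4. Examples

### 4.1 Two treatment arms

When $d=2$, the span is a line if the hazards are proportional and is $\mathbb R^2$ otherwise. A model containing any non-proportional value $\theta_0$ therefore has no informative partial likelihood. If $\theta_0$ is not isolated in $\Theta$, the model cannot be estimated consistently from strata of any fixed size.

### 4.2 Linear transformation models

In (3), let $G$ be analytic near $[0,\infty)$, with $G(0)=0$ and $G'>0$. Suppose that the $d$ values $\beta^Tx$ are distinct. Expanding at $u=0$ shows that $w\perp L_\beta$ exactly when
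$$\sum_xw_xe^{j\beta^Tx}=0\quad\text{for every }j\text{ with }G^{(j)}(0)\ne0.$$
Generalized Vandermonde matrices with distinct positive nodes are nonsingular. Hence $L_\beta=\mathbb R^d$ unless $G$ is a polynomial with fewer than $d$ terms.

A polynomial that is increasing and concave on $[0,\infty)$ is linear. Thus the Cox model is the only model with concave $G$ that has an informative partial likelihood, or that can be estimated from bounded strata. This excludes the proportional odds model and the transformations generated by gamma or inverse Gaussian frailties.

The polynomial exception does occur. Take $G(u)=u+u^2/2$, $\mathcal X=\{0,1,2\}$ and $\beta\ne0$. Then $L_\beta$ is the plane orthogonal to $(e^{3\beta},-e^\beta-e^{2\beta},1)$, and Theorem 3 gives a root-$K$ consistent estimator on compact sets excluding zero.

### 4.3 Short-term and long-term hazard ratios

**Corollary 3.** *Consider model (2) under (C1)–(C4) with a random design. Suppose that $\mathcal X$ contains zero and spans the covariate space. Let $\theta_0$ be interior, with the values $(\beta_0-\gamma_0)^Tx$ distinct. On a small neighborhood of $\theta_0$, the following hold for some constants $a,a'$.*

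*(i) For every $K$, $m$ and estimator, the supremum over $(\theta,\eta_1,\dots,\eta_K)$ of the probability of an error of at least $e^{-am}/2$ is at least $1/2$. In particular, the root-$n$ rate is unattainable if $m\le(\log n)/(4a)$.*

*(ii) If $m\ge a'\log n$, there is an efficient estimator.*

*(iii) Whenever $m\to\infty$, there is an estimator whose error is uniformly $O_P\{n^{-1/2}+e^{-m/(2a')}\}$.*

*Proof.* With $\zeta=e^u-1$, we have
$$r_\theta(x,u)=e^{\gamma^Tx}(1+\zeta)/\{\zeta+e^{(\gamma-\beta)^Tx}\}.$$
After division by $1+\zeta$, these functions have distinct poles at $\theta_0$. Hence $L_{\theta_0}=\mathbb R^d$, and (i) follows from Theorem 2.

For (ii), we verify (C5). Nuisance scores have integrands $h'+qh$ with $h(0)=0$; see Appendix A.5. For a vector $b$, it follows that $b^TI_kb$ is at least a constant times
$$\inf_h\sum_x\int_0^{B_0}(b^Tz+h'+qh)^2\,du.$$
At $x=0$ we have $z=q=0$, so that term is $\int h'^2$. A multiple of this term bounds every $\int(h'+qh)^2$. The infimum is therefore at least a constant times $\sum_x\int(b^Tz)^2$. Now $z=(px,(1-p)x)$, where $p=e^{-\beta^Tx-u}r$ is nonconstant in $u$. So the last form is positive definite, uniformly in $\theta$.

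For $\widetilde\theta$, use the Nelson–Aalen estimators $\widehat\Lambda_x$ from the first stratum, which are uniformly consistent as $m\to\infty$. Minimize
$$\max_x\sup_t\Big|\widehat\Lambda_x(t)-\int_0^{\widehat\Lambda_0(t)\wedge B}r_\theta(x,u)\,du\Big|.$$
The minimizer is consistent because $\Theta$ is compact and (2) on $[0,B_0]$ determines $\theta$.

For (iii), apply (ii) to the first $\min(K,\lfloor e^{m/a'}/m\rfloor)$ strata. ∎

## 5. Discussion

The negative results rely on censoring that may differ between covariate groups and between strata, as the stratified Cox model allows. Nonlinear relations can be useful when a stratum has one common censoring time. For example, take one treated subject ($x=1$) and two controls ($x=0$) in model (2). Their distribution and survival functions satisfy
$$(e^{-\beta}S_0^2+e^{-\gamma}S_0F_0)\,dF_1=S_1\,dF_0.$$
Integrating up to the common censoring time gives a linear relation among three observable rank probabilities. Theorem 1 shows that, when $\beta\ne\gamma$, no modification of this equation identifies the parameters under general censoring.

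The least favorable baselines may be taken smooth and strictly increasing, since such baselines generate a set of laws that is dense in total variation. They need not obey a common smoothness bound. Random-effects models restrict how the baselines vary and are not covered by Theorem 2. The theorem shows that some restriction on the baselines or the censoring is needed for finely stratified data.

Several questions remain. The constants $a$ and $a'$ are not matched, so we have found the order of the critical stratum size but not its constant. The lower bound is for finite covariate sets, such as treatment arms and genotypes. Finally, (6) is expensive to evaluate in full, and we have not studied its numerical performance.

## APPENDIX

We write $g$ for a constant greater than one that may change from line to line. It never depends on $m$, $K$, $\eta$ or the statistic $\varphi$. Measures carry the total variation norm. In A.1–A.3 we use only baselines with $\Lambda(\tau)=B$, and rescale time so that $\tau=B$.

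### A.1. Preliminary lemmas

Let $L=L_{\theta_0}$, normed by the $\ell^1$ norm in an orthonormal basis. Call a curve $r:[0,B]\to L$ *regular* if it is holomorphic and bounded by $g$ within distance $1/g$ of $[0,B]$, and, for a fixed integer $\kappa$,
$$\max_{0\le j\le\kappa}|w^Tr^{(j)}(u)|\ge\|w\|/g\qquad(w\in L,\ 0\le u\le B).\tag{7}$$
The curve $r_{\theta_0}$ is regular. For a unit vector $w\in L$, the analytic function $w^Tr_{\theta_0}$ is not identically zero, so some derivative is nonzero at each $u$. Compactness in $(w,u)$ gives (7).

If $\dim L_\theta$ is constant, then $\Pi_\theta$ is continuous, because $L_\theta$ is the range of $\int r_\theta r_\theta^Tdu$. Compactness in $(\theta,w,u)$ then makes all constants uniform over $\Theta$.

Let $\pi$ be a signed measure on $[0,\tau]$ that is absolutely continuous on $[0,\tau)$. Put $y(t)=\pi[t,\tau]$, and for integrable $\lambda$ define
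$$\mu(\pi,\lambda)=\pi\otimes\delta_0+y(t)\lambda(t)\,dt\otimes(\delta_1-\delta_0).$$
If $\pi$ is the law of $Y$ and $\lambda$ is the hazard, this is the law of $(Y,\Delta)$.

For a bounded statistic $\varphi$, covariates $x_1,\dots,x_m$, measures $\pi=(\pi_1,\dots,\pi_m)$ and an $L$-valued function $\lambda$, set
$$F(\pi,\lambda)=\int\varphi\;d\bigotimes_{i=1}^m\mu(\pi_i,\lambda_{x_i}).$$
This is continuous in $\pi$ and in $\lambda\in L^1$. Multiplying out and ordering the times gives
$$F(\pi,\lambda)=\sum_{k=0}^m\int_{t_1<\dots<t_k}H_{\pi,t}\{\lambda(t_1),\dots,\lambda(t_k)\}\,dt.\tag{8}$$
Here $H_{\pi,t}$ is a $k$-linear form on $L$. Its value at $(\rho_1,\dots,\rho_k)$ is a sum over distinct $i_1,\dots,i_k$. Each term is $\prod_jy_{i_j}(t_j)\rho_j(x_{i_j})$ times the integral of $\varphi$, with subject $i_j$ given the measure $\delta_{t_j}\otimes(\delta_1-\delta_0)$ and every other subject $i$ given $\pi_i\otimes\delta_0$.

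Define
$$\mathcal N=\sup_\eta|E_{\theta_0,\eta}\varphi|,\qquad
\|F\|_r=\sup_{\pi,\Lambda}|F\{\pi,r(\Lambda)\Lambda'\}|,\qquad
\mathcal M=\sup_{\pi,k}\operatorname*{ess\,sup}_t\|H_{\pi,t}\|,$$
where $\|\pi_i\|\le1$. All three are finite. In a random design, we take $\varphi$ symmetric in the subjects, and the last two suprema also run over $x_1,\dots,x_m$.

**Lemma 1.** *For $r=r_{\theta_0}$, we have $\|F\|_r\le g^m\mathcal N$.*

*Proof.* Let $S_i$ be the survival function of subject $i$, and define a signed measure by $\Gamma_i[t,\tau]=y_i(t)/S_i(t)$. Then $\|\Gamma_i\|\le g$. The law of $(Y,\Delta)$ is linear in the censoring law, and its linear extension to $\Gamma_i$ is $\mu(\pi_i,\lambda_{x_i})$.

Any probability $\Gamma$ equals $(\Gamma'-\alpha\delta_\tau)/(1-\alpha)$, where $\Gamma'=(1-\alpha)\Gamma+\alpha\delta_\tau$. By the Jordan decomposition, each factor $\mu$ is therefore a combination of admissible laws whose absolute coefficients sum to at most $g$. This proves the claim for fixed designs.

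For random designs, argue in the same way with the law of $(X,C)$. Replace $\alpha$ by $d\alpha$, and $\delta_\tau$ by the law with $X$ uniform and $C=\tau$. For fixed $\Lambda$ the admissible laws form a convex set. The polarization identity
$$m!\int\varphi\,d\bigotimes_iP_i=\sum_{\emptyset\ne\mathcal S\subset\{1,\dots,m\}}(-1)^{m-|\mathcal S|}\int\varphi\,d\Big(\sum_{i\in\mathcal S}P_i\Big)^{\otimes m}$$
then bounds each mixed product by $2^mm^m\mathcal N/m!\le(2e)^m\mathcal N$. ∎

The next lemma adapts the use of Ramsey's theorem by Moran, Snir and Manber (1985).

**Lemma 2.** *Given finitely many bounded measurable functions on powers of a bounded open interval $J$, there are increasing piecewise linear bijections $h_j$ of $J$ with the following property. For each of the functions $f$, the sequence $f\{h_j(t_1),\dots,h_j(t_k)\}$ converges weak-star in $L^\infty$ to a function that depends only on the order of its arguments.*

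*Proof.* Take an infinite increasing sequence of intervals with disjoint closures in $J$. Color each $k$-subset by the averages of the functions over the products of its intervals, in all orders, rounded to multiples of $1/j$. By Ramsey's theorem, applied successively for each $k$, there are $j$ intervals whose $k$-subsets have a single color for each $k$.

Divide $J$ into $j$ equal cells. Let $h_j$ map the central fraction $1-1/j$ of the $i$th cell linearly onto the $i$th chosen interval, and interpolate linearly elsewhere. Pass to a subsequence on which the colors converge. The integral of $f\circ h_j$ over any product of disjoint intervals then converges to its volume times the limiting color. The indicators of such products span a dense subspace of $L^1$. ∎

Say that $\lambda$ has $l$ *gaps* if $\lambda=r(\Lambda)\Lambda'$ almost everywhere, where $\Lambda$ is nondecreasing from $\Lambda(0-)=0$ to $\Lambda(\tau+)=B$ and is absolutely continuous apart from at most $l$ jumps. The parts of the curve that are jumped over contribute no hazard.

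**Lemma 3.** *If $\lambda$ has $l$ gaps and $\|\pi_i\|\le1$, then $|F(\pi,\lambda)|\le3^{lm}\|F\|_r$.*

*Proof.* We use induction on $l$. Let $J$ be a short open interval whose closure contains exactly one jump time. Setting $\lambda$ and all $\pi_i$ to zero on $J$ changes $F$ by an amount tending to zero with $|J|$, so assume this has been done. Then $y_i$ has a constant value $y_i^J\in[-1,1]$ on $J$.

Choose subintervals of $J$ in the order
$$J_1<\dots<J_m<J_0<J_m'<\dots<J_1'.$$
Modify $\Lambda$ so that its whole increase across $\bar J$, including the jump, occurs linearly on $J_0$. The resulting $\widetilde\lambda$ has $l-1$ gaps. Let $\sigma_i$ be the uniform probability on $J_i$ minus that on $J_i'$, and put $\widetilde\pi_i=\pi_i+y_i^J\sigma_i$. Then $\|\widetilde\pi_i\|\le3$. Also $\widetilde y_i=y_i$ outside $J$, and $\widetilde y_i=0$ on $J_0$. Therefore
$$\mu(\widetilde\pi_i,\widetilde\lambda_{x_i})=\mu(\pi_i,\lambda_{x_i})+y_i^J\sigma_i\otimes\delta_0.$$

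Transport this construction by any increasing piecewise linear bijection $h$ of $J$. By induction, $|F(\widetilde\pi,\widetilde\lambda)|\le3^{lm}\|F\|_r$ for every $h$. The difference $F(\widetilde\pi,\widetilde\lambda)-F(\pi,\lambda)$ is a sum, over nonempty sets $\mathcal S$ of subjects, of terms
$$\int f_{\mathcal S}\{h(t_i):i\in\mathcal S\}\prod_{i\in\mathcal S}\sigma_i(dt_i),$$
where $f_{\mathcal S}$ is bounded and does not depend on $h$.

Along the sequence of Lemma 2, each integrand converges to a function of the order alone. Its integral is zero: moving the subject with the largest index in $\mathcal S$ from $J_i$ to $J_i'$ reverses the sign and preserves the order. ∎

**Lemma 4.** *For regular $r$, we have $\mathcal M\le\exp(gm^3)\|F\|_r$.*

*Proof.* Let $W_j=[(j-1)B/m,(j-\tfrac12)B/m]$. By (7), on an interval of small length $\epsilon$, the degree-$\kappa$ Taylor polynomial of $w^Tr$ has supremum norm at least $\|w\|\epsilon^\kappa/g$. The remainder is at most $g\|w\|\epsilon^{\kappa+1}$. Hence $\sup_{W_j}|w^Tr|\ge\|w\|/(gm^\kappa)$. By duality, each unit vector of $L$ is a combination of values $r(u)$, $u\in W_j$, whose absolute coefficients sum to at most $gm^\kappa$.

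Fix $1\le k\le m$, time intervals $J_1<\dots<J_k$, points $u_j\in W_j$ and $0<\epsilon<\min\{1,B/(2m)\}$. For $\mathcal S\subset\{1,\dots,k\}$, let the baseline traverse $[u_j,u_j+\epsilon]$ linearly during $J_j$ for $j\in\mathcal S$, and otherwise move only by jumps. This gives a function $\lambda_{\mathcal S}$ with at most $m+1$ gaps.

The sum $\sum_{\mathcal S}(-1)^{k-|\mathcal S|}F(\pi,\lambda_{\mathcal S})$ retains exactly the terms of (8) having a time in every $J_j$. Let $\bar H$ be the average of $H_{\pi,t}$ over $J_1\times\dots\times J_k$. The term of degree $k$ is $\epsilon^k\bar H\{r(u_1),\dots,r(u_k)\}$, with error at most $g^m\epsilon^{k+1}\mathcal M$. The higher terms total at most
$$\mathcal M\sum_{j=k+1}^m(gk\epsilon)^j/j!\le g^m\epsilon^{k+1}\mathcal M.$$
Lemma 3 and multilinearity give
$$\|\bar H\|\le(gm^\kappa)^m\{\epsilon^{-m}2^m3^{m(m+1)}\|F\|_r+g^m\epsilon\mathcal M\}.$$
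For $k=0$ the same bound follows directly from Lemma 3. By Lebesgue differentiation, we may replace the left side by $\mathcal M$. Taking $\epsilon=\exp(-g'm^2)$ with a large constant $g'$ makes the coefficient of $\mathcal M$ on the right at most $1/2$. ∎

### A.2. Proof of Theorem 1

If $\varphi\in\mathcal U_{\theta_0}$, then $\mathcal N=0$. Lemmas 1 and 4 give $\mathcal M=0$. By (8), $F(\pi,\lambda)=0$ for every $\pi$ and every $L$-valued $\lambda$. This proves the last assertion, and also the inclusion $\mathcal U_{\theta_0}\subset\mathcal U_\theta$ when $L_\theta\subset L_{\theta_0}$.

If $L_\theta\not\subset L_{\theta_0}$, choose $w$ orthogonal to $L_{\theta_0}$ but not to $L_\theta$. By (4), $w^TZ(t)$ belongs to $\mathcal U_{\theta_0}$ for every $t$. Its mean under $\theta$ is nonzero for some $t$. ∎

### A.3. Proof of Theorem 2

A *rank statistic* depends only on the covariates, the failure indicators, the set of subjects with $Y=\tau$, and the order of the other exit times.

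*Step 1: sensitivity of rank statistics.* Let $\varphi$ be a rank statistic. Let $c\in(0,B]^m$ have distinct coordinates, apart from those equal to $B$. Write $F_c(\lambda)$ for $F(\pi,\lambda)$ with $\pi_i=\delta_{c_i}$. Approximating the interior point masses by uniform laws on short intervals shows that Lemma 3 applies to $F_c$, and that its forms $H$ are bounded by $\mathcal M$.

For strictly increasing $\Lambda$, a change of variables gives
$$F\{\pi,r(\Lambda)\Lambda'\}=\int F_{\Lambda(c)}(r)\prod_i\pi_i(dc_i).\tag{9}$$
Other baselines are limits of these, so $\|F\|_r=\sup_c|F_c(r)|$. In a random design this supremum again includes the covariates.

We claim that, for regular $r$ and bounded $\rho:[0,B]\to L$,
$$\Big|\frac{d}{d\epsilon}F_c(r+\epsilon\rho)\Big|_{\epsilon=0}\le g^m\|F\|_r\sup_u\|\rho(u)\|.\tag{10}$$

In the tensor algebra over $L$, truncated at degree $m$, form the iterated integrals (Chen, 1957)
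$$R(u,u')=\sum_{j=0}^m\int_{u<t_1<\dots<t_j<u'}r(t_1)\otimes\dots\otimes r(t_j)\,dt.$$
They satisfy $\partial_uR=-r(u)R$ and $\partial_{u'}R=R\,r(u')$. They extend holomorphically to arguments near $[0,B]$, with $\ell^1$ norm at most $g$.

Let $0=p_0<p_1<\dots<p_k<p_{k+1}=B$ list the endpoints and the distinct coordinates of $c$. For a rank statistic, the form $H$ in (8) depends only on the relative order of $c$ and $t$. Consequently
$$F_c(r)=\mathcal H\{R(p_0,p_1),\dots,R(p_k,p_{k+1})\},$$
where $\mathcal H$ is multilinear, has norm at most $\mathcal M$, and depends on $c$ only through its order pattern. Fix one slot $(p_i,p_{i+1})$, and write $\langle\Xi\rangle$ for the value when the entry in that slot is replaced by $\Xi$.

Call a function of at most $m+2\kappa+2$ ordered variables in $[0,B]$ *controlled* if it has two properties:

- it is bounded by $g^m\|F\|_r$ on the simplex of ordered variables;
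- it extends holomorphically, with bound $\exp(gm^3)\|F\|_r$, to all points whose coordinates are within $1/g$ of $[0,B]$.

Restrictions to faces are controlled. So are partial derivatives, with a larger $g$, as we now show. Cauchy's estimate gives the second property. For the first, restrict the function to a segment in the simplex, parametrized by $[0,1]$. By Bernstein's theorem, a polynomial of degree $j$ approximates it and its derivative to within $\exp(gm^3-j/g)\|F\|_r$. Take $j$ to be a large multiple of $m^3$. Markov's inequality, $\sup|P'|\le2j^2\sup|P|$ for polynomials of degree $j$ on $[0,1]$, bounds the derivative along the segment by $g^m\|F\|_r$.

Apply this to two segments starting at a given point. One ends at the equally spaced point of the simplex, and the other at that point with one coordinate shifted by $1/(gm)$. Subtracting the two derivatives bounds the partial derivative.

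Now consider
$$\langle R(p_i,u_1)R(u_1',u_2)\cdots R(u_l',p_{i+1})\rangle,\qquad p_i\le u_1\le u_1'\le\dots\le u_l'\le p_{i+1},$$
for $l\le\kappa+1$, as a function of all the $p$'s, $u$'s and $u'$'s. It is $F_c$ evaluated at the curve with the intervals $[u_j,u_j']$ deleted. By Lemmas 3 and 4 it is controlled.

Define
$$T_{j_1,\dots,j_l}=\langle R(p_i,u_1)\,r^{(j_1)}(u_1)\,R(u_1,u_2)\cdots r^{(j_l)}(u_l)\,R(u_l,p_{i+1})\rangle.$$
Differentiating the previous function once in each $u_j'$ and setting $u_j'=u_j$ gives $(-1)^lT_{0,\dots,0}$, which is thus controlled. Moreover,
$$T_{\dots,j_b+1,\dots}=\partial_{u_b}T_{\dots,j_b,\dots}-T_{\dots,0,j_b,\dots}+T_{\dots,j_b,0,\dots},$$
where the argument $u_b$ is repeated in the last two terms. By induction on $\sum j_b$, every $T$ with $l+\sum j_b\le\kappa+1$ is controlled. The number of differentiations depends only on $\kappa$.

In particular, $T_0,\dots,T_\kappa$ are controlled. By (7), $\rho(u)$ is a combination of $r(u),\dots,r^{(\kappa)}(u)$ with coefficients bounded by $g\|\rho(u)\|$. Hence
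$$|\langle R(p_i,u)\rho(u)R(u,p_{i+1})\rangle|\le g^m\|F\|_r\|\rho(u)\|.$$
Integrating over $u$ and summing over the slots proves (10).

*Step 2: comparison of the two models.* Put $r^\epsilon=r_{\theta_0}+\epsilon(r_\theta-r_{\theta_0})$ for $0\le\epsilon\le1$. These curves lie in $L$, and are regular with common constants when $a$ is large. Let $F^*=\sup_\epsilon\|F\|_{r^\epsilon}$. By (10),
$$F^*\le\|F\|_{r^0}+g^m\|\theta-\theta_0\|F^*.$$
For large $a$ this gives $F^*\le2\|F\|_{r^0}$, and therefore
$$|F_c(r_\theta)-F_c(r_{\theta_0})|\le g^m\|\theta-\theta_0\|\,\|F\|_{r^0}.$$
For fixed $\eta$ and covariates, the law $\pi_i$ of $Y_i$ changes by at most $g\|\theta-\theta_0\|$ when $\theta_0$ is replaced by $\theta$. Using (9), multilinearity in $\pi$ and Lemma 1, we obtain, for large $a$,
$$|E_{\theta,\eta}\varphi-E_{\theta_0,\eta}\varphi|\le g^m\|\theta-\theta_0\|\,\mathcal N\le\mathcal N.\tag{11}$$

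*Step 3: the convex hulls have distance zero.* Consider the convex hulls of the laws of one stratum under $\theta_0$ and under $\theta$. All these laws have a common dominating measure. If the hulls had positive distance, the Hahn–Banach theorem would give a bounded $\varphi$ and $\epsilon>0$ with
$$E_{\theta_0,\eta}\varphi+\epsilon\le E_{\theta,\eta'}\varphi\quad\text{for all }\eta,\eta'.\tag{12}$$
Both families are invariant under piecewise linear changes of time. Apply Lemma 2 to the finitely many functions obtained from $\varphi$ by fixing the covariates, the indicators and the subjects with $Y=\tau$. This yields a rank statistic satisfying (12). In a random design we also symmetrize it.

Add a constant so that the infimum and supremum of $E_{\theta_0,\eta}\varphi$ are $-\mathcal N$ and $\mathcal N$. Then (11) gives $\inf_\eta E_{\theta,\eta}\varphi\le0$, while (12) gives $\inf_\eta E_{\theta,\eta}\varphi\ge\mathcal N+\epsilon$. This is a contradiction.

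*Step 4: many strata.* Given $\epsilon>0$, choose for stratum $k$ finite mixtures under $\theta_0$ and $\theta$ at distance less than $\epsilon2^{-k}$. Their products are within $\epsilon$ for every $K$. Letting $\epsilon\to0$ proves the statement about tests.

An estimator that is consistent for every nuisance sequence would, by dominated convergence, be consistent under both product mixtures. This is impossible for $\epsilon<1$. ∎

### A.4. Proof of Theorem 3

The functions $f=w^Tr_\theta$, with $\theta\in\Theta$ and $w$ a unit vector of $L_\theta$, form a compact family of nonzero holomorphic functions near $[0,B]$. By Hurwitz's theorem, their numbers of zeros in $[0,B]$ have a common bound $l_0$. Put $m_0=2(d+l_0)$.

In a stratum, let $y_x(t)=P(X=x,Y\ge t)\ge1/g$ and $y=\sum_xy_x$. Take a group of $d+l_0$ subjects. For $0\le j\le l_0$, let $Z_j$ equal the vector $Z(\tau)$ of the first $d$ subjects if two things happen: their covariates are the elements of $\mathcal X$ in a prescribed order, and the next $j$ subjects are at risk at their first exit. Otherwise let $Z_j=0$. As in (4),
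$$\nu_j:=EZ_j=\int_0^\tau y^j\Big(\prod_xy_x\Big)r_\theta(\Lambda)\,d\Lambda\in L_\theta.$$

Given $f=w^Tr_\theta$, let $u_i=\Lambda(t_i)$ be its sign changes in $(0,\Lambda(\tau))$. The function $y$ is nonincreasing, and $|y(t)-y(t_i)|\ge|\Lambda(t)-u_i|/g$ because the failure rate in the $\Lambda$ scale is bounded below. For a suitable choice of sign, the polynomial
$$\sum_jb_jy^j=\pm\prod_i\{y(t_i)-y\}$$
therefore has the sign of $f(\Lambda)$, $d\Lambda$-almost everywhere. Its coefficients are bounded, and
$$\sum_jb_jw^T\nu_j\ge\frac1g\int_0^{B_0}|f(u)|\prod_i|u-u_i|\,du.$$
By compactness, the right side is bounded away from zero. Thus $\Sigma=\sum_j\nu_j\nu_j^T$ has range $L_\theta$, and its nonzero eigenvalues are at least $1/g$. The same holds for its average $\bar\Sigma$ over the strata.

A second, disjoint group gives independent copies $Z_j'$. The symmetric part of $\sum_jZ_jZ_j'^T$ is bounded and unbiased for $\Sigma$. Its average $\widehat\Sigma$ over the strata satisfies $E\|\widehat\Sigma-\bar\Sigma\|^2\le g/K$. Let $\widehat\Pi$ project onto its leading $\dim L_\theta$ eigenvectors. The Davis–Kahan inequality (Yu, Wang and Samworth, 2015, Theorem 2) gives $\|\widehat\Pi-\Pi_\theta\|\le g\|\widehat\Sigma-\bar\Sigma\|$. ∎

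### A.5. Proof of Theorem 4

In Steps 1–3 we fix a stratum with law $P$ and baseline $\Lambda$. Primes on functions of time denote derivatives with respect to $\Lambda$.

*Step 1: analyticity.* At $(\theta_0,P)$, we have $P[f\,dN]=s\,e(f)\,d\Lambda$ and $s\ge1/g$. System (5) is solved by $A=\Lambda$, $U=0$ and
$$V'=1/s-2e(q)V-s\,v(q,q)V^2,\qquad D'=-e(z)-e(q)D-V\omega,\tag{13}$$
where $\omega=s\,v(q,z+qD)$. Since $V'>0$ at $V=0$, and $V'\le g(1+V)$ for $V\ge0$, we have $0\le V\le g$. The equation for $D$ is linear. So the solution $\xi_0=(A,V,D,U)$ is continuous with variation at most $g$.

For a complex measure $\nu$, let $|\nu|_*$ be the largest of
$$\sup_t|\nu[I(Y\ge t)rf]|\quad\text{and}\quad\sup_t\Big|\nu\Big[\int_0^tf\,dN\Big]\Big|,$$
over the components $f$ of $1,q,z,q^2,qz$, evaluated at $(\theta_0,\Lambda)$. We claim that, for a small fixed $\epsilon$, $U$ is holomorphic and bounded by $g$ on the complex domain
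$$\|\theta-\theta_0\|<\epsilon,\qquad|Q-P|_*<\epsilon,\qquad\|Q\|<6.\tag{14}$$

In a small fixed tube around $\xi_0$, we have $|s|\ge1/g$, and the integrands of (5) are bounded and Lipschitz in $(\theta,\xi)$. Start Picard iteration at $\xi_0$. Replacing $\theta$ by $\theta_0$, and $Q$ by $P$ within $s,e,v$, changes the first iterate by at most $g\epsilon$. The remaining difference from $\xi_0$ is a sum of integrals of functions of bounded variation against $(Q-P)[f\,dN]$. Integration by parts bounds it by $g\epsilon$.

Because left limits are used, the later differences of iterates are integrals over strictly ordered times. The $j$th is at most $g\epsilon\,g^j/j!$. For small $\epsilon$ the iterates stay in the tube and converge uniformly, which proves the claim.

The derivatives in $Q$ of each iterate are integrals of bounded measurable kernels against product measures. By Cauchy's estimates the symmetrized kernels converge uniformly, so the same is true of $U$. We may therefore take expectations inside its derivatives.

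*Step 2: the derivative is the efficient score.* Let $dM=dN-I(Y\ge t)r\,d\Lambda$ and $\chi=e(q)+s\,v(q,q)V$. Differentiating (5) at $(\theta_0,P)$ in the direction $\delta_O-P$ gives
$$d\dot A=(1/s+V\bar q)\,dM-\chi\dot A\,d\Lambda,\qquad
d\dot U=(\bar z+\bar qD)\,dM-\omega\dot A\,d\Lambda.$$
The variations of $V$ and $D$ drop out because $P[\bar q\,dN]=0$. Let $b'=\omega+\chi b$ with $b(\tau)=0$. Integrating $d(b\dot A)$ shows that
$$\dot U(\tau)=\int_0^\tau w\,dM,\qquad w=\bar z+\bar q\,h_*+b/s,\qquad h_*=D+Vb.$$
By (13), $h_*(0)=0$ and $h_*'=b/s-e(z)-e(q)h_*$. Hence $w=z+h_*'+qh_*$.

The score for $\theta$ is $\int z\,dM$. The scores for $\Lambda$ are $\int(h'+qh)\,dM$ with $h(0)=0$. The scores for the law of $(X,C)$ are orthogonal to all such martingale integrals (see, for example, Dabrowska, 2007). Direct calculation gives
$$s\,e\{w(h'+qh)\}=bh'+(\omega+\chi b)h=(bh)',$$
whose integral is zero. Thus $\int w\,dM$ differs from the score for $\theta$ by a nuisance score, and is orthogonal to all nuisance scores. It is therefore the efficient score $S^*$.

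Differentiation in $\theta$ gives the same linear equations, with $dM$ replaced by $-I(Y\ge t)rz^Td\Lambda$ and averaged under $P$. Consequently
$$\partial_\theta U(\theta_0,P)=-\int s\,e(wz^T)\,d\Lambda=-\int s\,e(ww^T)\,d\Lambda=-\operatorname{Cov}(S^*).$$

*Step 3: bias and variance.* The processes defining $|\cdot|_*$ are differences of uniformly bounded monotone processes. For each monotone process, take a grid of bounded size, including one-sided limits, between whose points the mean changes by a small constant. Hoeffding's inequality at the grid points shows that the event $\mathcal E=\{|Q_1-P|_*\le\epsilon/8\}$ fails with probability at most $ge^{-m/g}$. For large $a'$, these events hold for both halves of all strata with probability tending to one.

Condition on $Q_1$ and suppose that $\mathcal E$ holds. Let $\mathcal T$ be the Taylor polynomial of degree $\ell$ of $U(\theta,\cdot)$ at $Q_1$. For $\|\nu\|$ below a fixed constant and $|\zeta|\le2$, the measure $Q_1+\zeta(P+\nu-Q_1)$ lies in (14). Cauchy's estimate in $\zeta$ gives
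$$\|\mathcal T(P+\nu)-U(\theta,P+\nu)\|\le g2^{-\ell}\le g/n.$$
Cauchy's estimate in $\nu$ shows that the first derivatives at $P$ also differ by at most $g/n$. With polarization, it also gives $\|\mathcal T^{(j)}(P)\|/j!\le g^j$.

Writing $\delta_O-Q_1=(\delta_O-P)+(P-Q_1)$ and expanding turns (6) into
$$\sum_{j=0}^\ell\frac1{j!}\operatorname{ave}\mathcal T^{(j)}(P)[\delta_{O_{i_1}}-P,\dots,\delta_{O_{i_j}}-P].$$
The terms with $j\ge1$ are degenerate U-statistics, and are centered and mutually orthogonal. Those with $j\ge2$ have total second moment at most
$$\sum_{j=2}^\ell g^j\binom{m/2}{j}^{-1}\le\sum_{j=2}^\ell(gj/m)^j\le g/m^2,$$
because $\ell/m$ is small when $a'$ is large.

Thus, on $\mathcal E$, expression (6) equals $U(\theta,P)+U^{(1)}(\theta,P)[Q_2-P]$ plus a remainder. Define the remainder to be zero off $\mathcal E$. Its mean is $O(1/n)$ and its second moment is $O(1/m^2)$, uniformly for $\theta$ in (14). By independence, its average over the strata has second moment at most
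$$g/n^2+g/(Km^2)=o(1/n).$$
The same holds with the halves exchanged.

*Step 4: solving the equation.* Put $\bar U=K^{-1}\sum_k\widehat U_k$. By Steps 2 and 3,
$$\bar U(\theta_0)=\frac1n\sum_{k,i}S_k^*(O_{ki})+o_P(n^{-1/2}).$$
Let $P_k$ be the law in stratum $k$. With probability tending to one, $\bar U(\theta)-K^{-1}\sum_kU(\theta,P_k)$ coincides with a holomorphic random function whose second moment is at most $g/n$ throughout $\|\theta-\theta_0\|<\epsilon$. By Cauchy's formula, this function and its first two derivatives are uniformly $O_P(n^{-1/2})$ on a smaller ball. On that ball,
$$\partial_\theta\bar U(\theta)=-\bar I+O(\|\theta-\theta_0\|)+o_P(1).$$
With probability tending to one, $\theta\mapsto\theta+\bar I^{-1}\bar U(\theta)$ is therefore a contraction of a real ball of fixed radius about $\theta_0$. So $\bar U$ has exactly one zero in that ball, at distance $O_P(n^{-1/2})$ from $\theta_0$. This zero is $\widehat\theta$ with probability tending to one, because $\widetilde\theta$ is consistent.

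Taylor expansion gives the stated linear representation. The scores $S_k^*$ are uniformly bounded, so asymptotic normality follows from Lindeberg's theorem. ∎
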